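# Vanishing distortions with a continuum of types

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies profit maximizing dynamic mechanisms when Markov types may lie in a continuum and all incentive constraints, local and global, are imposed. It makes four contributions. First, it shows that if impulse responses fade in mean square and the players are patient, every optimal allocation converges to the efficient one, almost surely and at a geometric rate. This holds for any number of agents and any dimension of private information, with no condition on hazard rates or stochastic dominance. Second, for affine processes and quadratic costs it obtains convergence at every discount factor, with the best possible exponent. Third, it shows that patience cannot be dispensed with in general. Fourth, for smooth positive transition densities with arbitrary impulse responses, it bounds the long-run loss by a multiple of $(1-\delta)^2$.

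## 1 Introduction

Does a seller who screens her customers over many periods eventually serve them efficiently? The textbook answer is yes. She distorts future trade only to reduce the rents of initial types, and initial types say less and less about the future. This answer comes from the first-order approach, which keeps only local incentive constraints.

Why doubt it? Battaglini and Lamba (2019) show that the first-order approach generically fails when types are persistent and interaction is frequent. A binding global constraint can then create new distortions, which may cause further constraints to bind later on.

Garrett, Pavan and Toikka (2018) study the full program. They show that the expected wedge between marginal value and marginal cost vanishes. For one agent with finitely many types and enough patience, they show that the allocation itself converges to the efficient one. The second result is much stronger, since large upward and downward distortions can average to zero. To my knowledge it has remained open for a continuum of types, which is the standard setting of the literature.

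The first contribution of this paper is to prove convergence in that setting. I assume that efficient allocations are interior and that impulse responses fade in mean square. The latter is the natural hypothesis: with quadratic costs, the loss under the first-order approach is a weighted mean square of impulse responses. Above an explicit discount factor, the expected loss in every optimal mechanism decays geometrically. Types may be multidimensional, there may be several agents, and the initial distribution is arbitrary.

The proof compares the optimum with a mechanism that moves gradually to a dynamic Vickrey-Clarke-Groves (VCG) mechanism. Such a move changes promised utilities and so disturbs earlier incentives. With finitely many types, the slack in the VCG constraints absorbs the disturbance. With a continuum it cannot, because the slack is of second order in the size of a lie and the disturbance is of first order. I cancel the first-order part by shifting the current quantity. The shift is an average of future distortions, and I show that it costs less than removing those distortions saves.

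The second contribution concerns affine processes, such as autoregressive and renewal models, with quadratic costs. Here the same bound gives convergence at every discount factor. The loss decays at the rate predicted by the first-order approach, whether or not that approach is valid.

The third contribution is an example in which types two periods apart are independent and the expected wedge is zero from the third period on. Yet with impatient players the optimal allocation stays distorted forever. The fourth is a bound on the long-run loss that needs no assumption on impulse responses.

**Related Literature.** Vanishing distortions under the first-order approach go back to Besanko (1985) and Battaglini (2005). Pavan, Segal and Toikka (2014) give the general formula in terms of impulse responses, and Pavan (2017) surveys the area. Baron and Besanko (1984) show that distortions last forever when types are constant.

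The closest work is Garrett, Pavan and Toikka (2018). The idea of mixing the optimum with the efficient mechanism, using weights that grow over time, is theirs. What is new here is the shift in current quantities and the estimate that pays for it. Theorem 1 also covers finite irreducible aperiodic chains.

A normalization in the proof uses an idea of Lamba (2022), developed for efficient repeated bilateral trade. A mechanism is described by allocations and promised utilities, and promised utilities can be translated by history dependent constants without affecting incentives. He applies such translations to the VCG mechanism to characterize budget balance. I use them to place the VCG mechanism just above an unknown optimal one, and I then combine the two period by period.

The efficient benchmark is the team mechanism of Athey and Segal (2013). Letting a deviator imitate another type shock by shock follows Eső and Szentes (2007) and Pavan, Segal and Toikka (2014).

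## 2 Model

A seller faces $n\ge1$ agents in periods $t=1,2,\dots$, with common discount factor $\delta\in(0,1)$. Agent $i$ privately observes a type $\theta_{i,t}$ in a bounded Borel subset $\Theta_i$ of a Euclidean space. Let $d$ be the largest diameter of these sets. Initial types are independent across agents, and
$$\theta_{i,t+1}=Z_i(\theta_{i,t},\varepsilon_{i,t+1}).$$
The shocks are independent of each other and of initial types, and each agent's shocks are identically distributed over time. Every time-homogeneous Markov process has such a representation. I write $\theta$ for a profile and $v,v'$ for types of a single agent.

Each period the seller chooses $q=(q_1,\dots,q_n)$ from a convex set $Q$, at a continuous convex cost $C(q)$. Agent $i$ pays $x_i$ and obtains $\theta_i\cdot q_i-x_i$. Let $q^e(\theta)$ maximize $\theta\cdot q-C(q)$, and let $s(\theta)$ be the maximum. The *loss* from choosing $q$ is
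$$\ell(\theta,q)=s(\theta)-\theta\cdot q+C(q).$$

**Assumption 1 (interior efficiency).** The maximizer $q^e(\theta)$ exists, and there are $\mu,M>0$ and $r\in(0,\infty]$ such that for all $\theta$:

1. $\ell(\theta,q)\ge\frac\mu2|q-q^e(\theta)|^2$ for all $q\in Q$.
2. If $|q-q^e(\theta)|\le r$, then $q\in Q$ and $\ell(\theta,q)\le\frac M2|q-q^e(\theta)|^2$.

Raising $M$ if necessary, I take $Mr\ge d$. Assumption 1 is maintained throughout.

Let $Z_i^k(v)$ be the type reached from $v$ after $k$ shocks. For two starting types exposed to the same shocks, write $\Delta_k=Z_i^k(v)-Z_i^k(v')$, with $\Delta_0=v-v'$.

**Assumption 2 (fading impulse responses).** There are summable sequences $(a_k)_{k\ge1}$ and $(b_k)_{k\ge1}$, and matrices $J_i^k(v')$ that are Borel in $v'$ and the $k$ shocks, such that for all $i,k,v,v'$,
$$\mathbb E\|J_i^k(v')\|^2\le a_k^2,\qquad \mathbb E|\Delta_k|^2\le a_k^2|v-v'|^2,\qquad \mathbb E\big|\Delta_k-J_i^k(v')(v-v')\big|\le b_k|v-v'|^2 .$$

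Here $\|\cdot\|$ is the operator norm. In a smooth model, $J_i^k$ is the derivative of $Z_i^k$, that is, the $k$-period impulse response.

**Lemma 1.** *Assumption 2 holds if each agent's process is of one of the following kinds, where $\kappa<1$.*

*(i) Smooth: $\Theta_i$ is convex, the Jacobian $\partial_vZ_i$ is Lipschitz in $v$ uniformly in $\varepsilon$, and $\mathbb E\|\partial_vZ_i(v,\varepsilon)\|^2\le\kappa$ for all $v$.*

*(ii) Affine: $Z_i(v,\varepsilon)=W(\varepsilon)v+y(\varepsilon)$ with $\mathbb E\|W\|^2\le\kappa$. In this case $a_k^2=\kappa^k$ and $b_k=0$.*

*(iii) A finite, irreducible and aperiodic chain.*

For a scalar type with a smooth conditional distribution $F(\cdot|v)$, one can take $Z=F^{-1}(\varepsilon|v)$. The impulse response in (i) is then the familiar $-\partial_vF/f$.

I consider direct mechanisms whose reports are made public at the end of each period. A history $h^t$ lists the profiles reported up to period $t$, with $h^0=\emptyset$. A mechanism specifies bounded Borel functions $q(h^t)\in Q$ and $x(h^t)$. Lotteries do not help, since valuations are linear and cost is convex.

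## 3 The institutional framework

### 3.1 A change of variables

Let $U_i(v|h)$ be the expected discounted utility of agent $i$ with current type $v$ after history $h$, when everyone reports truthfully from then on.

The current types $\theta_{-i}$ of the others are drawn given their last reports, or from the prior in period 1. I write $q_i(v|h)$ for the expectation of $q_i(h,v,\theta_{-i})$ over $\theta_{-i}$, and use the same convention for other functions of the history.

Any bounded Borel pair $\langle q,U\rangle$ defines a mechanism, with transfers
$$x_i(v|h)=v\cdot q_i(v|h)-U_i(v|h)+\delta\,\mathbb E\,U_i\big(Z_i(v,\varepsilon)\,\big|\,h,v,\theta_{-i}\big).$$
I therefore work with such pairs.

### 3.2 Incentive compatibility

After report $v'$, the continuation advantage of type $v$ over type $v'$ is
$$N_i[U](v,v'|h)=\mathbb E\Big[U_i\big(Z_i(v,\varepsilon)\,|\,h,v',\theta_{-i}\big)-U_i\big(Z_i(v',\varepsilon)\,|\,h,v',\theta_{-i}\big)\Big].$$
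Type $v$ loses the following amount by reporting $v'$ once:
$$IC_i[q,U](v,v'|h)=U_i(v|h)-U_i(v'|h)-(v-v')\cdot q_i(v'|h)-\delta N_i[U](v,v'|h).$$

**Definition 1.** A mechanism is *incentive compatible* if $IC_i[q,U](v,v'|h)\ge0$ for all $i,v,v',h$.

Payoffs are bounded and types are Markov, so this rules out multi-period deviations as well. The condition depends only on the transition law, not on its representation by shocks.

### 3.3 Individual rationality

**Definition 2.** A mechanism is *individually rational* if $U_i(v|h)\ge0$ for all $i,v,h$. It is *implementable* if it is also incentive compatible.

### 3.4 Objective

Let $w_t=q^e(\theta_t)-q(h^t)$ be the *distortion*, and let $\bar w$ be the supremum of $|w_t|$ over all histories. Let $L_t=\mathbb E\,\ell(\theta_t,q(h^t))$, so that $L_t\ge\frac\mu2\mathbb E|w_t|^2$. Profit equals
$$\mathbb E\sum_t\delta^{t-1}s(\theta_t)-\sum_t\delta^{t-1}L_t-\sum_i\mathbb E\,U_i(\theta_{i,1}|\emptyset).\tag{1}$$

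An implementable mechanism is *$\gamma$-optimal* if its profit is within $\gamma<\infty$ of the supremum, and *optimal* if $\gamma=0$. The main bound allows $\gamma>0$, so it does not presuppose that an optimum exists.

## 4 Promised utility and the VCG benchmark

I first record the translation lemma of Lamba (2022).

**Lemma 2.** *Adding a bounded Borel function $c_i(h)$ to $U_i(\cdot|h)$ changes neither $N_i[U]$ nor $IC_i[q,U]$.*

The benchmark promises each agent the whole efficient surplus. For a history $h$ of length $t-1$, put
$$S_i(v|h)=\mathbb E\Big[\sum_{k\ge0}\delta^ks(\theta_{t+k})\,\Big|\,\theta_{i,t}=v,\ h\Big].$$

**Lemma 3.** *$IC_i[q^e,S](v,v'|h)\ge|v-v'|^2/(2M)$.*

To compare a mechanism with the benchmark, I look for constants $R,\Gamma$ and a bounded Borel function $\xi=(\xi_1,\dots,\xi_n)$ of the history such that, for all $i,v,v',h$,
$$(S_i-U_i)(v|h)-(S_i-U_i)(v'|h)\le R,\tag{2}$$
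$$N_i[S-U](v,v'|h)\le(v-v')\cdot\xi_i(v'|h)+\Gamma|v-v'|^2.\tag{3}$$

Inequality (3) says that replacing tomorrow's promises by the benchmark makes a lie more tempting by at most a linear term plus a quadratic one. No regularity of the mechanism in the reports is needed. Define
$$A_1=\sum_{k\ge1}\delta^{k-1}a_k,\qquad A_2=\sum_{k\ge1}\delta^{k-1}a_k^2,\qquad B=\sum_{k\ge1}\delta^{k-1}b_k .$$

**Lemma 4.** *Under Assumption 2, every incentive compatible mechanism satisfies (2) and (3) with*
$$R=\sum_{k\ge0}\Big(a_kd\,\bar w+\frac{a_k^2d^2}{2\mu}\Big),\qquad\Gamma=\frac{A_2}{2\mu}+\bar wB,$$
$$\xi_i(h^t)=\sum_{k\ge1}\delta^{k-1}\,\mathbb E\big[J_i^k(\theta_{i,t})^{\top}w_{i,t+k}\,\big|\,h^t\big],$$
*where $a_0=1$. Moreover, $|\xi|\le\bar wA_1$ and*
$$\mathbb E|\xi(h^t)|^2\le A_2\sum_{k\ge1}\delta^{k-1}\,\mathbb E|w_{t+k}|^2 .\tag{4}$$

## 5 Vanishing distortions

Fix an implementable mechanism $\langle q,U\rangle$ satisfying (2) and (3), a horizon $T$, and a speed $\eta>0$.

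**Constructing the gradual VCG mechanism**

**Step 1.** Translate the benchmark. Fix a reference type $v_i^\circ$ for each agent and put
$$V_i(v|h)=S_i(v|h)+(U_i-S_i)(v_i^\circ|h)+R .$$
By (2), $0\le V_i-U_i\le2R$.

**Step 2.** Move the promises toward $V$. Let $\beta=1+\eta/\delta$ and $\alpha_t=\min\{1,\beta^{t-T}\}$, and put
$$\tilde U(\cdot|h^{t-1})=(1-\alpha_t)\,U(\cdot|h^{t-1})+\alpha_t\,V(\cdot|h^{t-1}).$$

**Step 3.** Move the allocation toward efficiency, with a correction for the growth of the weights:
$$\tilde q(h^t)=(1-\alpha_t)\,q(h^t)+\alpha_t\,q^e(\theta_t)-\delta(\alpha_{t+1}-\alpha_t)\,\xi(h^t).\qquad\square$$

**Proposition 1.** *Suppose $\eta|\xi|\le r$ and $2M\eta\Gamma\le1$. Then $\langle\tilde q,\tilde U\rangle$ is implementable. If $\langle q,U\rangle$ is $\gamma$-optimal, then*
$$\sum_{t\ge1}\delta^{t-1}\alpha_tL_t\le\frac{M\eta^2}{2}\sum_{t<T}\delta^{t-1}\alpha_t\,\mathbb E|\xi(h^t)|^2+2nR\,\alpha_1+\gamma.\tag{5}$$

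The left side of (5) is the loss removed. The first term on the right is the cost of the correction, and the second is the additional rent. By (4), the cost of the correction is at most a fraction of the loss removed. This gives the main result.

**Theorem 1.** *Let Assumption 2 hold, let $\langle q,U\rangle$ be $\gamma$-optimal, and let $R$ be as in Lemma 4. Suppose $\eta>0$ satisfies*
$$\eta\,\bar wA_1\le r\qquad\text{and}\qquad\chi:=\eta M\Big(\frac{A_2}{\mu}+2\bar wB\Big)<1 .$$
*Then for every $T$,*
$$\sum_{t=1}^T(\delta+\eta)^{t-1}L_t\le\frac{2nR+\gamma\,(1+\eta/\delta)^{T-1}}{1-\chi}.$$

Losses are summable at the factor $\delta$ for trivial reasons. The theorem says that at an optimum they are summable at the larger factor $\delta+\eta$. Distortions vanish as soon as this factor exceeds one.

### 5.1 Comparative statics

The admissible speed $\eta$ does not shrink to zero as $\delta$ approaches one, so patience suffices.

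**Corollary 1.** *Let Assumption 2 hold and let $Q$ have finite diameter $D$. Put*
$$\bar\eta=\min\left\{\frac{r}{D\sum_{k\ge1}a_k},\ \frac{1}{M\big(\sum_{k\ge1}a_k^2/\mu+2D\sum_{k\ge1}b_k\big)}\right\},$$
*with $1/0=\infty$. If $\delta>1-\bar\eta$, then for every $\rho\in(1,\delta+\bar\eta)$ and every optimal mechanism,*
$$\sum_t\rho^tL_t<\infty\qquad\text{and}\qquad\rho^{t/2}\,|q(h^t)-q^e(\theta_t)|\to0\ \text{ almost surely}.$$

The threshold does not depend on the distribution of initial types. When the process is affine and cost is quadratic, no threshold is needed.

**Corollary 2.** *Let every process be affine, as in Lemma 1(ii), with $\kappa\in(0,1)$. Let $Q$ be the whole space and $C(q)=\frac c2|q|^2$ with $c>0$. Then for every $\delta\in(0,1)$, the conclusions of Corollary 1 hold for all $\rho\in(1,1/\kappa)$.*

This covers vector autoregressions with a contracting coefficient matrix. It also covers renewal models, in which a type is retained with probability $\kappa$ and redrawn otherwise. Persistence may be arbitrarily high and the players arbitrarily impatient.

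The exponent cannot be improved. In the regular scalar model $\theta_{t+1}=\lambda\theta_t+\varepsilon_{t+1}$, the optimal distortion is $\lambda^{t-1}$ times a function of $\theta_1$ (Besanko 1985; Pavan, Segal and Toikka 2014). So $L_t$ is proportional to $\kappa^t$, with $\kappa=\lambda^2$.

## 6 The limits of convergence

### 6.1 Impatient players

Is patience in Corollary 1 an artifact of the proof? Consider one agent with $\Theta=\{1,2,3\}$, $Q=[0,4]$ and $C(q)=q^2/2$. The initial type is 1 with probability $4/5$ and 2 with probability $1/5$. After type 2, the next type is uniform on $\{1,2\}$. After an odd type, it is uniform on $\{2,3\}$.

Both assumptions hold. In fact $\theta_{t+2}$ is independent of $\theta_t$, since its conditional law is always $(\frac14,\frac12,\frac14)$.

**Proposition 2.** *In this example, let $\delta\le1/4$. An optimal mechanism exists. In every optimal mechanism, if $\theta_1=1$ then $|w_t|=1/4$ for all $t$, almost surely. Moreover, $L_t=1/40$ for all $t$, although $\mathbb E\,w_t=0$ for $t\ge3$.*

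An agent who lies at the start can go on imitating a neighbouring type forever, sometimes from above and sometimes from below. The seller deters him with distortions of changing sign.

### 6.2 Large impulse responses

A process can mix quickly even though its impulse responses do not fade in mean square. The construction still gives a bound.

**Proposition 3.** *Let $Q$ be bounded and each $\Theta_i$ convex. Suppose transitions have densities $f_i(y|v)\ge p>0$ with respect to probability measures $\nu_i$. Suppose $\nabla_vf_i$ is bounded by $H$ and is $H$-Lipschitz in $v$. Then there are $\bar\delta<1$ and $K<\infty$ such that, for $\delta\ge\bar\delta$, every optimal mechanism satisfies*
$$\limsup_{T\to\infty}\frac1T\sum_{t\le T}L_t\le K(1-\delta)^2 .$$

For comparison, switching to the VCG mechanism immediately bounds only the discounted average loss, and only by a multiple of $1-\delta$.

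## 7 Conclusion

The prediction that distortions vanish survives the failure of the first-order approach in models with a continuum of types. It holds for patient players whenever impulse responses fade in mean square, and for all players in the affine quadratic model.

Three questions are not settled here. The process in Proposition 2 is not stochastically monotone, and I do not know whether patience is needed for monotone nonlinear processes. Proposition 3 bounds the long-run loss but does not show that it is zero. Finally, the correction in Step 3 needs room around the efficient allocation, so auctions of an indivisible good are not covered.

## 8 Appendix

### 8.1 Proof of Lemma 1

(i) Let $H$ be the Lipschitz constant of the Jacobian, and let $J^k$ be the Jacobian of $Z^k$. Integrating along a segment and applying Jensen's inequality gives $\mathbb E|Z(v,\varepsilon)-Z(v',\varepsilon)|^2\le\kappa|v-v'|^2$. By independence of the shocks and the chain rule, $a_k^2=\kappa^k$ satisfies the first two bounds.

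Let $e_k=\Delta_k-J^k(v')(v-v')$, so that $e_0=0$. Taylor's theorem gives
$$|e_{k+1}|\le\tfrac H2|\Delta_k|^2+\big\|\partial_vZ(Z^k(v'),\varepsilon_{k+1})\big\|\,|e_k| .$$
We may therefore take $b_0=0$ and $b_{k+1}=\frac H2\kappa^k+\sqrt\kappa\,b_k$. This sequence is summable.

(ii) Take $J^k=W(\varepsilon_k)\cdots W(\varepsilon_1)$. Then $\Delta_k=J^k(v-v')$ and $\mathbb E\|J^k\|^2\le\kappa^k$.

(iii) Let a shock list an independently drawn successor for every type. Two paths then move independently until they meet, and together afterwards. By irreducibility and aperiodicity, $\Pr(\Delta_k\ne0)$ decays geometrically. Distinct types are a positive distance apart, so the bounds hold with $J^k=0$.

If the agents' processes differ, take the largest $a_k$ and $b_k$. ∎

### 8.2 Proofs of Lemmas 2 and 3

Promised utilities enter $N_i$ and $IC_i$ only through differences between two types at the same history. This proves Lemma 2.

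For any two profiles,
$$\mu|q^e(\theta)-q^e(\theta')|^2\le\ell(\theta,q^e(\theta'))+\ell(\theta',q^e(\theta))=(\theta-\theta')\cdot\big(q^e(\theta)-q^e(\theta')\big).$$
So $q^e$ is Lipschitz and bounded. Since $q^e(\theta)$ is a subgradient of $s$ at $\theta$, the same holds for $s$. Hence $S$ is bounded and Borel.

Now let $\theta$ and $\theta'$ differ in one agent's type. Then
$$s(\theta)-s(\theta')-(\theta-\theta')\cdot q^e(\theta')=\max_{q\in Q}\Big\{(\theta-\theta')\cdot(q-q^e(\theta'))-\ell(\theta',q)\Big\}.$$
Use the first part of Assumption 1 for an upper bound. For a lower bound choose $q=q^e(\theta')+(\theta-\theta')/M$, which is within distance $r$ of $q^e(\theta')$ because $Mr\ge d$. This gives
$$\frac{|\theta-\theta'|^2}{2M}\le s(\theta)-s(\theta')-(\theta-\theta')\cdot q^e(\theta')\le\frac{|\theta-\theta'|^2}{2\mu}.\tag{6}$$

We have $S_i(v|h)=\mathbb E\big[s(v,\theta_{-i})+\delta S_i(Z_i(v,\varepsilon)\,|\,h,v,\theta_{-i})\big]$. The function $S_i(\cdot\,|h,v,\theta_{-i})$ does not depend on the report $v$. Therefore
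$$IC_i[q^e,S](v,v'|h)=\mathbb E\big[s(v,\theta_{-i})-s(v',\theta_{-i})-(v-v')\cdot q_i^e(v',\theta_{-i})\big],$$
and (6) proves Lemma 3. ∎

### 8.3 Proof of Lemma 4

Fix $i$, $v$, $v'$ and a history $h$ of length $t-1$. Continue $h$ by letting agent $i$ report $Z_i^k(v')$ in period $t+k$, while the others report truthfully. Allocations and distortions below are evaluated along this path.

Apply incentive compatibility in period $t+k$ to the pair $(Z_i^k(v),Z_i^k(v'))$, for $k=0,\dots,m-1$. The remainder is $\delta^m$ times a bounded difference of promised utilities. Letting $m\to\infty$,
$$U_i(v|h)-U_i(v'|h)\ge\sum_{k\ge0}\delta^k\,\mathbb E[\Delta_k\cdot q_{i,t+k}].\tag{7}$$
The upper bound in (6), applied in each period, gives
$$S_i(v|h)-S_i(v'|h)\le\sum_{k\ge0}\delta^k\,\mathbb E\Big[\Delta_k\cdot q^e_{i,t+k}+\frac{|\Delta_k|^2}{2\mu}\Big].$$
Subtracting,
$$(S_i-U_i)(v|h)-(S_i-U_i)(v'|h)\le\sum_{k\ge0}\delta^k\,\mathbb E\Big[\Delta_k\cdot w_{i,t+k}+\frac{|\Delta_k|^2}{2\mu}\Big].\tag{8}$$
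Inequalities (7) and (8) hold for any representation of the process by shocks, and do not use Assumption 2. Under that assumption $\mathbb E|\Delta_k|\le a_kd$ and $\mathbb E|\Delta_k|^2\le a_k^2d^2$, so (2) follows.

Next apply (8) at the history $(h,v',\theta_{-i})$ to the pair $(Z_i(v,\varepsilon),Z_i(v',\varepsilon))$, and take expectations:
$$N_i[S-U](v,v'|h)\le\sum_{k\ge1}\delta^{k-1}\,\mathbb E\Big[\Delta_k\cdot w_{i,t+k}+\frac{|\Delta_k|^2}{2\mu}\Big].$$
By Assumption 2,
$$\mathbb E[\Delta_k\cdot w_{i,t+k}]\le(v-v')\cdot\mathbb E\big[J_i^k(v')^\top w_{i,t+k}\big]+\bar w\,b_k|v-v'|^2 .$$
Together with $\mathbb E|\Delta_k|^2\le a_k^2|v-v'|^2$, this proves (3).

Finally, put $m_k^2=\mathbb E[|w_{t+k}|^2\mid h^t]$. By Cauchy-Schwarz,
$$\sum_i\big|\mathbb E[J_i^k(\theta_{i,t})^\top w_{i,t+k}\mid h^t]\big|^2\le a_k^2m_k^2 .$$
So $|\xi(h^t)|\le\sum_{k\ge1}\delta^{k-1}a_km_k\le\bar wA_1$. A second application of Cauchy-Schwarz gives $|\xi(h^t)|^2\le A_2\sum_{k\ge1}\delta^{k-1}m_k^2$. Taking expectations gives (4). ∎

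### 8.4 Proof of Proposition 1

Observe that $\delta(\alpha_{t+1}-\alpha_t)$ equals $\eta\alpha_t$ for $t<T$ and equals zero for $t\ge T$.

*Feasibility.* For $t<T$,
$$\tilde q=(1-\alpha_t)q+\alpha_t(q^e-\eta\xi).\tag{9}$$
Since $\eta|\xi|\le r$, both points lie in $Q$, and hence so does $\tilde q$. For $t\ge T$ we have $\tilde q=q^e$. The functions $\tilde q$ and $\tilde U$ are bounded and Borel.

*Individual rationality.* Step 1 gives $\tilde U\ge U\ge0$.

*Incentive compatibility.* Fix a history of length $t-1$. Promised utility in period $t+1$ is
$$(1-\alpha_t)U+\alpha_tV+(\alpha_{t+1}-\alpha_t)(V-U).$$
By linearity, and by Lemma 2 applied to $V$,
$$IC_i[\tilde q,\tilde U]=(1-\alpha_t)\,IC_i[q,U]+\alpha_t\,IC_i[q^e,S]-\delta(\alpha_{t+1}-\alpha_t)\Big(N_i[S-U]-(v-v')\cdot\xi_i(v'|h)\Big).$$
The first term is nonnegative. By Lemma 3 and (3), the remaining terms add up to at least
$$\alpha_t\Big(\frac1{2M}-\eta\Gamma\Big)|v-v'|^2\ge0 .$$

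*Profit.* The loss is convex in the allocation. So (9) and Assumption 1 give, for $t<T$,
$$\tilde L_t\le(1-\alpha_t)L_t+\alpha_t\frac{M\eta^2}2\,\mathbb E|\xi(h^t)|^2 .$$
For $t\ge T$, $\tilde L_t=0=(1-\alpha_t)L_t$. Each agent's initial utility rises by at most $2R\alpha_1$. The new profit exceeds the old by at most $\gamma$, and substituting in (1) gives (5). ∎

### 8.5 Proof of Theorem 1

By Lemma 4 we have $\eta|\xi|\le r$ and $2M\eta\Gamma=\chi<1$, so Proposition 1 applies. Let $X=\sum_t\delta^{t-1}\alpha_tL_t$. It is finite because profit is finite.

For $t<T$ we have $\alpha_t=\frac\delta\eta(\alpha_{t+1}-\alpha_t)$. Telescoping gives, for every $j$,
$$\sum_{t<\min\{j,T\}}\alpha_t\le\frac\delta\eta\,\alpha_j .$$
Use (4) and exchange the order of summation:
$$\sum_{t<T}\delta^{t-1}\alpha_t\,\mathbb E|\xi(h^t)|^2\le A_2\sum_{j\ge2}\delta^{j-2}\,\mathbb E|w_j|^2\sum_{t<\min\{j,T\}}\alpha_t\le\frac{A_2}{\eta}\sum_{j\ge2}\delta^{j-1}\alpha_j\,\mathbb E|w_j|^2\le\frac{2A_2}{\eta\mu}X .$$
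Inequality (5) therefore gives
$$X\le\frac{\eta MA_2}{\mu}X+2nR\alpha_1+\gamma\le\chi X+2nR\alpha_1+\gamma .$$
Now $\alpha_1=\beta^{1-T}$, and for $t\le T$ we have $\delta^{t-1}\alpha_t/\alpha_1=(\delta\beta)^{t-1}=(\delta+\eta)^{t-1}$. Rearrange, divide by $\alpha_1$, and drop the terms with $t>T$. ∎

### 8.6 Proofs of Corollaries 1 and 2

Take $\eta=\rho-\delta$. In Corollary 1, $\bar w\le D$ and $\eta<\bar\eta$, so the conditions of Theorem 1 hold.

In Corollary 2, $\mu=M=c$, $r=\infty$, $B=0$ and $A_2=\kappa/(1-\delta\kappa)$. Thus
$$\chi=\frac{(\rho-\delta)\kappa}{1-\delta\kappa},$$
which is below one exactly when $\rho\kappa<1$.

In both cases, set $\gamma=0$ and let $T\to\infty$ to obtain $\sum_t\rho^tL_t<\infty$. Then $\sum_t\rho^t|w_t|^2$ has finite expectation, so its terms tend to zero almost surely. ∎

### 8.7 Proof of Proposition 2

*An upper bound on profit.* Represent the process as $Z(v,\varepsilon)=1+\varepsilon+\mathbf 1\{v\text{ odd}\}$, with $\varepsilon$ uniform on $\{0,1\}$. Paths started at 2 and at 1 then always differ by one.

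Let $\theta_t$ be the path started at 1, and let $\sigma_t$ be the other path minus $\theta_t$. Then $\sigma_1=1$. Also $\sigma_{t+1}=1$ if $\theta_t=2$, and $\sigma_{t+1}=-1$ otherwise. By (7),
$$U(2|\emptyset)\ge U(1|\emptyset)+\mathbb E\Big[\sum_t\delta^{t-1}\sigma_tq_t\,\Big|\,\theta_1=1\Big].$$
Since $U(1|\emptyset)\ge0$, profit is at most
$$\frac45\,\mathbb E\Big[\sum_t\delta^{t-1}\Big(\big(\theta_t-\tfrac{\sigma_t}4\big)q_t-\tfrac{q_t^2}2\Big)\Big|\,\theta_1=1\Big]+\frac15\,\mathbb E\Big[\sum_t\delta^{t-1}\Big(\theta_tq_t-\tfrac{q_t^2}2\Big)\Big|\,\theta_1=2\Big].$$
The almost surely unique maximizer is $q_t=\theta_t-\sigma_t/4$ after $\theta_1=1$, and $q_t=\theta_t$ after $\theta_1=2$.

*A mechanism attaining the bound.* Use four states: the initial state $0$, two states $+$ and $-$, and an absorbing state $e$. State $e$ runs $\langle q^e,S\rangle$. Each other state offers two contracts, written as (quantity, next state).

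| State | Low contract | Reports assigned | High contract | Reports assigned |
|---|---|---|---|---|
| $0$ | $(3/4,\,-)$ | 1 | $(2,\,e)$ | 2, 3 |
| $+$ | $(3/4,\,-)$ | 1 | $(7/4,\,+)$ | 2, 3 |
| $-$ | $(9/4,\,+)$ | 1, 2 | $(13/4,\,-)$ | 3 |

Prices make type 2 indifferent between the two contracts.

For a state $z$, put $c_z=\frac12\big(U(3|z)-U(1|z)\big)$. Up to a constant, contract $(q,z)$ is worth $vq+\delta c_z\mathbf 1\{v\text{ odd}\}$ to type $v$. We have $c_e=2$. Writing $u=\delta(c_--c_+)$, the indifference conditions give
$$2c_+=\tfrac52-u,\qquad2c_-=\tfrac{11}2+u .$$
Their solution has $u=\frac{3\delta}{2(1-\delta)}\le\frac12$, so $\frac{11}4\le c_-\le3$. The gain from taking the high rather than the low contract is as follows.

| State | Type 1 | Type 3 |
|---|---|---|
| $0$ | $-\frac54-\delta(c_--2)$ | $\frac54-\delta(c_--2)$ |
| $+$ | $-1-u$ | $1-u$ |
| $-$ | $-1+u$ | $1+u$ |

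The gains of type 1 are negative and those of type 3 are positive. The mechanism is therefore incentive compatible.

Set $U(1|0)=0$. Then $U(2|0)=\frac34-\delta c_-\ge0$ and $U(3|0)=U(2|0)+2+2\delta>0$. In the other states, Lemma 2 lets us raise all utilities above zero.

The constraints used in the upper bound are $2\to1$ in state $0$, then $2\to1$ and $3\to2$ in state $+$, and $1\to2$ and $2\to3$ in state $-$. All of them bind. The mechanism has the maximizing allocation, so it attains the bound.

Every optimal mechanism thus has $w_t=\sigma_t/4$ after $\theta_1=1$, and $w_t=0$ after $\theta_1=2$. Hence $L_t=\frac45\cdot\frac1{32}=\frac1{40}$. For $t\ge3$ we have $\Pr(\theta_{t-1}=2\mid\theta_1=1)=\frac12$, so $\mathbb E\,w_t=0$. ∎

### 8.8 Proof of Proposition 3

Choose a representation in which, with probability $p$, the next type is a draw from $\nu_i$ that does not depend on the current type. Then $\Pr(\Delta_k\neq0)\le(1-p)^k$. With $D$ the diameter of $Q$, inequality (8) gives (2) with
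$$R=\frac1p\Big(dD+\frac{d^2}{2\mu}\Big).$$
Define $V$ as in Step 1, and put
$$\xi_i(h^t)=\int(V_i-U_i)(y|h^t)\,\nabla_vf_i(y|\theta_{i,t})\,d\nu_i(y).$$
Since $0\le V_i-U_i\le2R$, we have $|\xi|\le2\sqrt n\,RH$. By Lemma 2,
$$N_i[S-U](v,v'|h)=\mathbb E\int(V_i-U_i)(y|h,v',\theta_{-i})\,\big(f_i(y|v)-f_i(y|v')\big)\,d\nu_i(y).$$
Taylor's theorem then gives (3) with $\Gamma=RH$.

None of these constants depends on $\delta$. So $\eta=1-\delta$ satisfies the conditions of Proposition 1 once $\delta$ is close enough to one. For this choice $\delta^{t-1}\alpha_t=\alpha_1$ for all $t\le T$, and (5) with $\gamma=0$ yields
$$\sum_{t\le T}L_t\le2nMR^2H^2(1-\delta)^2\,T+2nR .$$
Divide by $T$ and let $T\to\infty$. ∎
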